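\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\pd}{\partial}
\newcommand{\om}{\omega}
\newcommand{\Ma}{\mathrm{Ma}}
\newcommand{\pp}{\mathrm{p}}
\newcommand{\tW}{\tilde W}
\newcommand{\td}{\tilde\delta}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cX}{\mathcal X}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\sR}{\mathsf R}
\newcommand{\sd}{\mathsf d}
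\newcommand{\ddt}{\frac{d}{dt}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Stationary outflow of a viscous heat-conductive gas\\ through a curved boundary at every Mach number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the outflow problem for the full compressible Navier--Stokes equations in the region above a graph in $\R^3$. Li, Suzuki and Zhang constructed a stable stationary solution near a small planar boundary layer when the flow at infinity is supersonic. We remove the supersonic condition, with no additional decay of the boundary or of the data. The stationary solution differs from the planar one by an $L^3$ function and is unique among small solutions of this kind. It attracts all small $H^2$ perturbations at the rate $t^{-1/4}$. We also show that the planar layer is necessary, that the exponent $3$ is optimal for subsonic flows, and that the exponent $1/4$ is optimal for the gradient in $H^1$.
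\end{abstract}

\begin{description}
\item[{\it Keywords:}] compressible Navier--Stokes equation, outflow problem, stationary solution, subsonic and transonic flow, convergence rate
\item[{\it 2020 Mathematics Subject Classification:}] 35B35; 35B40; 76N06; 76N10
\end{description}

\section{Introduction}

The density $\rho$, velocity $u$ and temperature $\theta$ of a viscous, heat-conductive ideal gas satisfy
\begin{subequations}\label{ns}
\begin{equation}\label{ns1}
\left\{\begin{aligned}
&\rho_t+\dv(\rho u)=0,\\
&\rho(u_t+u\cdot\nabla u)+\nabla(R\rho\theta)=Lu:=\mu\Delta u+(\mu+\lambda)\nabla\dv u,\\
&c_v\rho(\theta_t+u\cdot\nabla\theta)+R\rho\theta\dv u=\kappa\Delta\theta+2\mu|\mathcal D(u)|^2+\lambda(\dv u)^2 .
\end{aligned}\right.
\end{equation}
Here $\mathcal D(u)$ is the symmetric part of $\nabla u$. The constants satisfy $\mu,\kappa,R>0$ and $2\mu+3\lambda\ge0$, and $c_v=R/(\gamma-1)$ with $\gamma>1$. The gas occupies
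\[
\Omega=\{x=(x_1,x')\in\R^3:\ x_1>M(x')\},
\]
where $M$ is smooth and bounded together with all its derivatives. We prescribe
\begin{gather}
(u,\theta)|_{\pd\Omega}=(u_b,\theta_b)(x'),\qquad
\lim_{x_1\to\infty}(\rho,u,\theta)=(\rho_+,u_+,0,0,\theta_+),\label{bc}\\
(\rho,u,\theta)|_{t=0}=(\rho_0,u_0,\theta_0),\label{ic}
\end{gather}
\end{subequations}
with $\rho_+,\theta_+>0$ and $u_+<0$. We always take $u_b$ close to $(u_+,0,0)$. Then $\inf u_b\cdot n>0$ for the outer unit normal $n$, so the gas leaves $\Omega$ and the density needs no boundary condition. The end state is called supersonic, transonic or subsonic according as the Mach number
\[
\Ma:=|u_+|/\sqrt{\gamma R\theta_+}
\]
is larger than, equal to, or smaller than one.

Global solutions of boundary value problems for \eqref{ns1} go back to Matsumura and Nishida \cite{MN}. Matsumura \cite{Mat} classified the expected asymptotic states on a half line. For the isentropic outflow problem, Kawashima, Nishibata and Zhu \cite{KNZ} proved the stability of the stationary solution. Kagei and Kawashima \cite{KK} extended this to a flat half-space, and Nakamura and Nishibata \cite{NN} obtained convergence rates there. For the full system on a half line, Kawashima, Nakamura, Nishibata and Zhu \cite{KNNZ} constructed small stationary solutions in all three regimes and proved their stability. Wang, Wang and Yu \cite{WWY} recently classified those of large amplitude. For the multidimensional stability of planar layers, see \cite{GMWZ,NZ} and the work of Wang discussed in \cite{LSZ}.

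The stationary solutions in these works solve ordinary differential equations. Multidirectional stationary flows over a curved boundary were constructed by Suzuki and Zhang \cite{SZ} for the isentropic system, and by Li, Suzuki and Zhang \cite{LSZ} for \eqref{ns}. The latter is the closest earlier work. Both papers assume $\Ma>1$, and their method depends on it. They use a weight $e^{\beta x_1}$, which produces damping only when all characteristic speeds in the $x_1$ direction are negative. To our knowledge the corresponding problem for $\Ma\le1$ has remained open. In this paper we solve it for every Mach number.

\subsection{Notations}

After rescaling $\rho,u,\theta,t$, we may assume $R=\rho_+=\theta_+=1$. We put $m=-u_+>0$ and $\nu=2\mu+\lambda$, so that $\Ma=m/\sqrt\gamma$. Our unknown is
\[
W=(\varrho,u,\tau):=(\log\rho,u,\log\theta),\qquad W_+=(0,-m,0,0,0).
\]
An $\R^5$-valued function is written $F=(F^0,F^u,F^\tau)$, and $F^\pp=(F^u,F^\tau)$ is its parabolic part. We set $e_0=(1,0,0,0,0)$. The components of a perturbation $\Phi$, $\Psi$ or $\Xi$ are called $(\vp,\psi,\zeta)$.

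The norms of $L^2(\Omega)$, $H^j(\Omega)$ and $L^2(\pd\Omega)$ are $\|\cdot\|$, $\|\cdot\|_j$ and $\|\cdot\|_\pd$. We use the weight
\[
\om:=x_1+1+\|M\|_{L^\infty}\ge1,
\]
and $w$ always stands for either $1$ or $\om^{1/2}$. Define
\begin{gather*}
\cH^j=H^j\times(H^{j+1}\cap H^1_0)^4,\qquad \cY^j=H^j\times(H^{j-1})^4,\\
D_{j,w}(\Phi)=\|\vp\|_\pd^2+\|w\nabla\vp\|_{j-1}^2+\|w\nabla\Phi^\pp\|_j^2,\qquad D_j=D_{j,1},
\end{gather*}
where the middle term of $D_{j,w}$ is omitted if $j=0$.

Fix an integer $k\ge3$. Stationary perturbations belong to the reflexive space $X$ with norm
\[
\|\Phi\|_X=\|\Phi\|_{L^3}+\|\om^{1/2}\Phi\|_{L^6}+\|\Phi\|_\pd+\|\om^{1/2}\nabla\vp\|_{k-1}+\|\om^{1/2}\nabla\Phi^\pp\|_k .
\]
The embedding $W^{1,6}\subset L^\infty$ gives $\|\om^{1/2}\Phi\|_{L^\infty}\le C\|\Phi\|_X$. Time-dependent perturbations belong to
\[
\cX(T)=\{\Psi\in C([0,T];H^2)\cap L^2(0,T;\cH^2):\ \Psi_t\in C([0,T];L^2)\cap L^2(0,T;H^1)\}.
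\]
The constants $c$, $C$, $\ep_0$, and those implied by $\lesssim$, $\simeq$ and $O(\cdot)$, depend only on $\gamma,\mu,\lambda,\kappa,m,k$ and $\|M\|_{W^{k+2,\infty}}$ unless stated otherwise.

\subsection{Main results}

A \emph{planar solution} is a stationary solution $\tW(x_1)=(\log\tilde\rho,\tilde u_1,0,0,\log\tilde\theta)$ on $x_1\ge0$ that tends to $W_+$. The constant $W_+$ is included. The amplitude of $\tW$ is $\td:=\sup_{x_1\ge0}|\tW-W_+|$. We restate the description of small planar solutions from \cite[Proposition 1.1 and Sections 2.1--2.2]{KNNZ} in our variables. Put $r=(1,m,0,0,\gamma-1)$.

\begin{proposition}[\cite{KNNZ}]\label{planar}
The boundary values $(\tilde u_b,\tilde\theta_b)=(\tilde u_1,\tilde\theta)(0)$ of the planar solutions of small amplitude form a set $\mathcal M$ containing $(u_+,\theta_+)$. Near this point, $\mathcal M$ is a full neighborhood if $\Ma>1$, a closed half-neighborhood if $\Ma=1$, and a curve if $\Ma<1$. Moreover, $\td\simeq|\tilde u_b-u_+|+|\tilde\theta_b-\theta_+|$.

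There are $\alpha>0$ and a function $z(x_1)$, with $z\equiv0$ unless $\Ma=1$, such that
\begin{gather*}
-\frac{C\td}{1+\td x_1}\le z\le0,\qquad 0\le z'\le Cz^2,\qquad
\tW=W_++zr+O(z^2+\td e^{-\alpha x_1}),\\
|\tW'-z'r|+|\tW^{(j)}|\le C_j\,\mathsf e\quad(j\ge2),\qquad \mathsf e:=|z|^3+\td e^{-\alpha x_1}.
\end{gather*}
\end{proposition}

Here $-z$ is the center manifold coordinate $\tilde z$ of \cite{KNNZ}. For small $\td$, we continue $\tW$ to $x_1\ge-\|M\|_{L^\infty}$ by solving its differential equation backward. A translate of the continuation is a planar solution of amplitude $O(\td)$, so these estimates persist. Thus $\tW$ solves \eqref{ns1} exactly in $\Omega$. We measure its mismatch with the boundary data by
\[
\delta:=\big\|(u_b,\log\theta_b)-\tW^\pp(M(\cdot))\big\|_{H^{k+1/2}(\R^2)} .
\]

\begin{theorem}\label{th1}
Let $\Ma>0$ be arbitrary. There is $\ep_0>0$ such that, if $\td+\delta\le\ep_0$, then \eqref{ns1}--\eqref{bc} has a stationary solution $W^s$ with
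\[
\|W^s-\tW\|_X\le C\delta .
\]
It is the only stationary solution $W$ that satisfies
\begin{equation}\label{class}
\|W-\tW\|_{L^3}+\|\nabla(W-\tW)\|_1+\|\nabla(W-\tW)^\pp\|_2\le\ep_0^{1/2}.
\end{equation}
\end{theorem}

\begin{theorem}\label{th2}
In the setting of Theorem \ref{th1}, let $\Psi_0=W|_{t=0}-W^s$ satisfy $\|\Psi_0\|_2\le\ep_0$ and $\Psi_0^\pp|_{\pd\Omega}=0$. Then \eqref{ns} has a unique global solution with $\Psi=W-W^s\in\cX(T)$ for every $T$. For all $t\ge0$,
\[
\|\Psi(t)\|_2\le C\|\Psi_0\|_2,\qquad
\|\nabla\Psi(t)\|_1+\|\Psi(t)\|_{L^\infty}\le C(1+t)^{-1/4}\|\Psi_0\|_2 .
\]
\end{theorem}

If $M\in H^{k+4}(\R^2)$, then $\tW^\pp(M(\cdot))-\tW^\pp(0)$ has size $O(\td)$ in $H^{k+1}(\R^2)$. Hence the theorems cover the data of \cite{LSZ}.

\begin{corollary}\label{cor}
Let $M\in\bigcap_jH^j(\R^2)$, let $\Ma>0$ be arbitrary, and let $(\tilde u_b,\tilde\theta_b)\in\mathcal M$. The conclusions of Theorems \ref{th1} and \ref{th2} hold whenever
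\[
|\tilde u_b-u_+|+|\tilde\theta_b-\theta_+|+\|u_b-(\tilde u_b,0,0)\|_{H^{k+1/2}}+\|\theta_b-\tilde\theta_b\|_{H^{k+1/2}}
\]
is small. The threshold depends on $\Omega$ only through $\|M\|_{H^{k+4}}$.
\end{corollary}

The next theorem shows that these statements are sharp in three respects.

\begin{theorem}\label{th3}
\begin{enumerate}
\item[(i)] Suppose that $M\to0$ and $(u_b,\theta_b)\to(\tilde u_b,0,0,\tilde\theta_b)$ as $|x'|\to\infty$. Let $W\in W^{1,\infty}(\Omega)$ be a stationary solution with $\nabla_{x'}W\in L^2$ that tends to $W_+$ uniformly as $x_1\to\infty$. Then $(\tilde u_b,\tilde\theta_b)$ is the boundary value of a planar solution of amplitude at most $\|W-W_+\|_{L^\infty}$.
\item[(ii)] Let $\Ma<1$, $M=0$ and $\tW=W_+$. There are smooth boundary data with arbitrarily small $\delta$ such that $W^s-W_+\notin L^q(\Omega)$ for every $q\in[1,3)$.
\item[(iii)] Let $\Ma>0$, $M=0$, $W^s=W_+$ and $T\ge1$. If $\|\nabla\Psi(T)\|_1\le A\|\Psi_0\|_2$ for all sufficiently small $\Psi_0$ as in Theorem \ref{th2}, then $A\ge cT^{-1/4}$.
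\end{enumerate}
\end{theorem}

\begin{remark}
By (i), the condition $(\tilde u_b,\tilde\theta_b)\in\mathcal M$ is necessary and sufficient for a small stationary solution of this kind to exist. By (ii), the exponential localization proved in \cite{LSZ} is false for subsonic flows.

For $\Ma>1$, uniqueness identifies $W^s$ with the solution of \cite{LSZ}. Theorem \ref{th2} improves the unweighted stability theorem of that paper in this case too, since the latter requires $H^3$ data and gives no rate. It does not contain the exponential rate obtained there for exponentially weighted data.

As in \cite{SZ,LSZ}, the boundary may be far from flat, but the amplitudes must be small. We do not treat large layers, and we do not claim that the $L^\infty$ rate is optimal.
\end{remark}

We now describe the proof. The basic energy estimate controls only $\nabla(W^s-\tW)$ in $L^2$, which does not suffice for our stability argument. The main step is to gain the factor $\om^{1/2}$, which yields the $L^3$ bound. For $\Ma\ge1$, the gain comes from the sign of the energy flux. At $\Ma=1$ this requires the genuine nonlinearity of the acoustic field. For $\Ma<1$ the flux is indefinite, but the pressure controls its bad part, and the pressure solves an elliptic equation. Since this ellipticity is available only for the stationary problem, we construct $W^s$ from a damped stationary problem instead of time-periodic solutions.

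Several tools come from earlier work. The derivative estimates follow \cite{MN}, and the cancellation of normal derivatives on a graph domain is a form of the one in \cite{SZ,LSZ}. The treatment of the transonic layer builds on \cite{KNNZ} and uses a weight of Goodman's type \cite{Goo}. Deriving the rate $t^{-1/4}$ from an estimate for the time derivative is an idea of Masuda \cite{Mas}; see also \cite{Dec} for compressible fluids.

Section \ref{sec2} rewrites the equations, and Section \ref{sec3} contains the linear estimates. We construct $W^s$ in Section \ref{sec4}, and prove uniqueness and stability in Section \ref{sec5}. Section \ref{sec6} proves Theorem \ref{th3}. Appendix \ref{app} collects the basic inequalities.

\section{Reformulation}\label{sec2}

From now on $\ep=\ep_0^{1/2}$ is small and $\td+\delta\le\ep^2$. System \eqref{ns1} reads
\[
W_t+\cN(W)=0,\qquad
\cN(W)=\sum_{j=1}^3a_j(W)\pd_jW-e^{-\varrho}\cB W-q(W)[\nabla W^\pp,\nabla W^\pp],
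\]
where
\begin{gather*}
\sum_ja_j(W)\pd_jW=u\cdot\nabla W+\big(\dv u,\ e^\tau\nabla(\varrho+\tau),\ (\gamma-1)\dv u\big),\\
\cB W=(0,\ Lu,\ (\gamma-1)\kappa\Delta\tau).
\end{gather*}
The symmetric bilinear map $q(W)$ is smooth in $W$ and has only a $\tau$-component. With $S(W)=\diag(1,e^{-\tau}I_3,c_v)$, the matrices $A_j=Sa_j$ are symmetric, and
\begin{equation}\label{Aj}
A_j(W)\Phi\cdot\Phi=u_j\,S(W)\Phi\cdot\Phi+2(\vp+\zeta)\psi_j .
\end{equation}

Let $\cL$ and $\cL_+$ be the linearizations of $\cN$ at $\tW$ and $W_+$. Explicitly,
\[
\cL_+\Phi=-m\pd_1\Phi+\big(\dv\psi,\ \nabla(\vp+\zeta)-L\psi,\ (\gamma-1)(\dv\psi-\kappa\Delta\zeta)\big).
\]
By Proposition \ref{planar}, for $j\ge1$ we have in $\Omega$
\begin{equation}\label{decay}
\begin{gathered}
|z|+|\tW-W_+|\lesssim\min\{\td,\om^{-1}\},\qquad z'+|\tW^{(j)}|\lesssim\min\{\td\om^{-1},\om^{-2}\},\\
|\tW'|^2+|\tW-W_+||\tW'|\lesssim\mathsf e\lesssim\min\{\td\om^{-2},\om^{-3}\}.
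\end{gathered}
\end{equation}
In particular $\om^{1/2}|\tW^{(j)}|\lesssim\ep\om^{-1}$. Hardy's inequality \eqref{hardy} gives $\|\Phi/\om\|^2\lesssim D_1$ for $\Phi\in\cH^1$. Therefore
\begin{equation}\label{LL}
\|w(\cL-\cL_+)\Phi\|_{j-1}+\|w\tilde\varrho'\psi_1\|_j\lesssim\ep D_{j,w}^{1/2}\qquad(1\le j\le k).
\end{equation}

We also need a linear equation for differences. Write $\cN(W)=\mathsf N(W,\nabla W,\nabla^2W^\pp)$. For two states $W=\tW+V$ and $\bar W=\tW+\bar V$, define
\begin{align*}
\cL_{W,\bar W}\Psi={}&\sum_ja_j(W)\pd_j\Psi-e^{-\varrho}\cB\Psi-q(W)[\nabla W^\pp+\nabla\bar W^\pp,\nabla\Psi^\pp]\\
&+\int_0^1\pd_W\mathsf N\big(\bar W+s(W-\bar W),\nabla\bar W,\nabla^2\bar W^\pp\big)\,ds\ \Psi .
\end{align*}
Then $\cN(W)-\cN(\bar W)=\cL_{W,\bar W}(W-\bar W)$, and
\begin{equation}\label{first}
(\cL_{W,\bar W}\Psi)^0=u\cdot\nabla\vp+\dv\psi+\psi\cdot\nabla\bar\varrho .
\end{equation}
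The remainder $\cR\Psi:=(\cL_{W,\bar W}-\cL)\Psi$ is a finite sum of terms. Each is a smooth function of $(\tW,\tW',V,\bar V)$ times a product of one of the types
\begin{equation}\label{rem}
\begin{gathered}
(V,\bar V)\cdot(\nabla\Psi,\nabla^2\Psi^\pp,\tW'\Psi,\tW''\Psi),\qquad
(\nabla V^\pp,\nabla\bar V^\pp)\cdot\nabla\Psi^\pp,\\
(\nabla\bar V,\nabla^2\bar V^\pp,\nabla\bar V^\pp\otimes\nabla\bar V^\pp)\cdot\Psi .
\end{gathered}
\end{equation}

\section{Linear estimates}\label{sec3}

\subsection{$L^2$ estimates}

\begin{lemma}\label{coer}
There is $K>0$ such that, with $\mathsf S=e^{Kz}S(\tW)$, every $\Phi\in\cH^1$ satisfies
\begin{equation}\label{co1}
\int_\Omega\mathsf S\cL\Phi\cdot\Phi\,dx\ge cD_0-C\ep D_1 .
\end{equation}
If $\om\Phi\in\cH^1$, then
\begin{equation}\label{co2}
\int_\Omega\om S(\tW)\cL\Phi\cdot\Phi\,dx\ge c\|\om^{1/2}\nabla\Phi^\pp\|^2-CD_1-C\,\mathbf 1_{\{\Ma<1\}}\|\Phi\|^2 .
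\end{equation}
\end{lemma}

\begin{proof}
Let $Da_1$ and $DA_1$ denote derivatives with respect to $W$. By \eqref{decay},
\[
\cL\Phi=\sum_ja_j(\tW)\pd_j\Phi+(Da_1(\tW)\Phi)\tW'-e^{-\tilde\varrho}\cB\Phi+O(|\tW'||\nabla\Phi^\pp|+\mathsf e|\Phi|).
\]
Let $h=h(x_1)>0$. Integrating by parts and using $\tW'=z'r+O(\mathsf e)$, we obtain
\begin{equation}\label{id}
\begin{aligned}
\int_\Omega hS(\tW)\cL\Phi\cdot\Phi\,dx\ge{}&c\int_{\pd\Omega}h\vp^2\,dS+c\int_\Omega h|\nabla\Phi^\pp|^2dx\\
&+\int_\Omega\Big\{hz'Q(\Phi)-\frac{h'}2A_1(\tW)\Phi\cdot\Phi+h'J\Big\}dx\\
&-C\int_\Omega h\big(|\tW'||\nabla\Phi^\pp||\Phi|+\mathsf e|\Phi|^2\big)dx,
\end{aligned}
\end{equation}
where
\begin{align*}
Q(\Phi)&=S(W_+)(Da_1(W_+)\Phi)r\cdot\Phi-\tfrac12(DA_1(W_+)r)\Phi\cdot\Phi,\\
J&=(\tilde\rho\tilde\theta)^{-1}\{\mu\psi\cdot\pd_1\psi+(\mu+\lambda)\psi_1\dv\psi\}+\kappa\tilde\rho^{-1}\zeta\pd_1\zeta .
\end{align*}
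The boundary term uses $\tilde u\cdot n\ge c$ and $\Phi^\pp|_{\pd\Omega}=0$.

By \eqref{Aj},
\[
-A_1(W_+)\Phi\cdot\Phi=m(\vp^2+|\psi|^2+c_v\zeta^2)-2(\vp+\zeta)\psi_1 .
\]
Since $(\vp+\zeta)^2\le\gamma(\vp^2+c_v\zeta^2)$, this form is positive definite for $\Ma>1$. For $\Ma=1$ it is nonnegative, with kernel $\R r$. In that case $m^2=\gamma$ and $S(W_+)r\cdot r=2\gamma$, and direct differentiation gives
\begin{equation}\label{gnl}
S(W_+)(Da_1(W_+)r)r\cdot r=(DA_1(W_+)r)r\cdot r=m\gamma(\gamma+1).
\end{equation}
In particular $Q(r)>0$.

To prove \eqref{co1}, take $h=e^{Kz}$. If $\Ma\ne1$, then $z=0$ and the second line of \eqref{id} vanishes. If $\Ma=1$, fix $K$ so large that $Q(\Phi)-\frac K2A_1(W_+)\Phi\cdot\Phi$ is positive definite. This remains true with $\tW$ in place of $W_+$, so the first two terms in braces have a nonnegative sum. By \eqref{decay} and Hardy's inequality, the term $h'J$ and the last line are $O(\td D_1)$.

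To prove \eqref{co2}, take $h=\om$. The last line of \eqref{id} is then $O(D_1)$. If $\Ma<1$, the second line is $O(\|\Phi\|^2+D_1)$, and we are done.

Let $\Ma\ge1$. Put $\Phi^\perp=\Phi$ if $\Ma>1$, and let $\Phi^\perp$ be the component orthogonal to $r$ if $\Ma=1$. We have
\[
-A_1(\tW)=-A_1(W_+)+|z|\,DA_1(W_+)r+O(\om^{-2}).
\]
When $z\not\equiv0$, both $Q$ and the form of $DA_1(W_+)r$ are positive at $r$, by \eqref{gnl}. They are therefore bounded below by $-C|\Phi||\Phi^\perp|$. Their coefficients $\om z'$ and $|z|$ are nonnegative and $O(\om^{-1})$. Hence
\[
\om z'Q(\Phi)-\tfrac12A_1(\tW)\Phi\cdot\Phi\ge c|\Phi^\perp|^2-C\om^{-2}|\Phi|^2 .
\]
Replacing $\tilde\rho$ and $\tilde\theta$ by $1$ in $\int J$ costs $O(D_1)$. After this replacement, integration by parts leaves only
\[
-(\mu+\lambda)\int_\Omega(\psi_2\pd_2\psi_1+\psi_3\pd_3\psi_1)\,dx=O(\|\Phi^\perp\|D_1^{1/2}),
\]
because $|(\psi_2,\psi_3)|\le|\Phi^\perp|$. Young's and Hardy's inequalities now give \eqref{co2}.
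\end{proof}

\subsection{Spatial-derivative estimates}

The next lemma serves for both stationary and time-dependent solutions. Inequalities containing $\ddt$ are understood in the integrated sense.

\begin{lemma}\label{high}
Let $1\le j\le k$ and $\Lambda\ge0$. Let $U(t,x)=(-m,0,0)+b_1+b_2$, where $\|b_1+b_2\|_{L^\infty}\lesssim\ep$ and
\[
\beta(t):=\|b_1\|_{W^{j,\infty}}+\|b_2\|_{L^\infty}+\|\nabla b_2\|_{\max\{j-1,2\}}\in L^2_t .
\]
Suppose that $w\Phi\in L^2_t\cH^j$, $w\vp\in C_tH^j$, and
\[
\vp_t+\Lambda\vp+U\cdot\nabla\vp+\dv\psi=f,\qquad(\cL_+\Phi)^\pp=G .
\]
There is a fixed quadratic form $\cE_j(\vp)\simeq\|w\nabla\vp\|_{j-1}^2$ such that, uniformly in $\Lambda$,
\[
\ddt\cE_j+cD_{j,w}\le C\big(D_{0,w}+\|wf\|_j^2+\|wG\|_{j-1}^2+\beta^2\|w\nabla\vp\|_{j-1}^2\big).
\]
\end{lemma}

\begin{proof}
Put $N=(1,-\pd_2M,-\pd_3M)$ and
\[
Z_1=N\cdot\nabla,\qquad Z_i=\pd_i+(\pd_iM)\pd_1\quad(i=2,3),\qquad Z^\alpha=Z_3^{\alpha_3}Z_2^{\alpha_2}Z_1^{\alpha_1}.
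\]
The three fields form a uniformly nondegenerate frame, and $Z_2,Z_3$ are tangent to $\pd\Omega$. All three commute with $\pd_1$. With $\mathcal T=\pd_t+\Lambda+U\cdot\nabla$, Sobolev's inequalities therefore give
\begin{equation}\label{comm}
\|w[Z^\alpha,\mathcal T]\vp\|\lesssim\beta\|w\nabla\vp\|_{|\alpha|-1}\qquad(1\le|\alpha|\le j).
\end{equation}
Since $U\cdot n>0$, $U_1<0$ and $w'\ge0$, we also have
\begin{equation}\label{trans}
\int_\Omega w^2\phi\,\mathcal T\phi\,dx\ge\frac12\ddt\|w\phi\|^2-C\beta\|w\phi\|^2 .
\end{equation}
When $w\phi$ and $w\mathcal T\phi$ are only in $L^2$, this follows from Friedrichs' lemma. One mollifies with a kernel supported in a narrow cone about the $x_1$-axis, so that only values in $\Omega$ are used.

Fix $1\le l\le j$, and set
\begin{align*}
\mathsf D&=\|w\nabla\vp\|_{l-1}^2+\|w\nabla\Phi^\pp\|_l^2,\\
\sR&=\|w\nabla\Phi^\pp\|_{l-1}^2+\|wf\|_l^2+\|wG\|_{l-1}^2+\beta^2\|w\nabla\vp\|_{l-1}^2 .
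\end{align*}
For $0\le i\le l$, set
\[
y_i=\sum_{|\alpha|=l,\ \alpha_1=i}\|wZ^\alpha\vp\|^2,\qquad
Y_i=\sum_{|\alpha|=l-i,\ \alpha_1=0}\|w\nabla^{i+1}Z^\alpha\psi\|^2 .
\]
The momentum equation has the form
\begin{equation}\label{mom}
-L\psi+\nabla\vp=g,\qquad\|wg\|_{l-1}^2\lesssim\sR .
\end{equation}
Hence $\|w\nabla\vp\|_{l-2}^2\lesssim\sR$ if $l\ge2$. In other words, $\sR$ bounds all derivatives of $\vp$ of order $1,\dots,l-1$ and all derivatives of $\psi$ of order $1,\dots,l$. Lemma \ref{ell} gives $\|w\nabla\zeta\|_l^2\lesssim\sR$. Using \eqref{mom} again, we obtain
\begin{equation}\label{DY}
\mathsf D\lesssim Y_l+\sR .
\end{equation}

\emph{Tangential derivatives.} Let $|\alpha|=l$ and $\alpha_1=0$, so that $Z^\alpha\psi\in H^1_0$. Apply $Z^\alpha$ to the first equation and to \eqref{mom}, and test with $w^2Z^\alpha\vp$ and $w^2Z^\alpha\psi$, respectively. The two terms $\int w^2Z^\alpha\vp\dv Z^\alpha\psi$ cancel. Move one derivative off $Z^\alpha g$. Every commutator, and every term containing $w'$, is then $O((\mathsf D\sR)^{1/2})$. By \eqref{comm} and \eqref{trans},
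\begin{equation}\label{tan}
\ddt y_0+cY_0\le C(\mathsf D\sR)^{1/2}.
\end{equation}

\emph{Normal derivatives.} Let $\pi=\vp-\nu\dv\psi$. Then
\[
\nabla\pi=g-\mu\curl\curl\psi,\qquad\nu\mathcal T\vp+\vp=\pi+\nu f .
\]
For every vector field $v$,
\[
N\cdot\curl v=Z_2v_3-Z_3v_2+(\pd_3M\,Z_2-\pd_2M\,Z_3)v_1,
\]
which contains only tangential derivatives. If $|\alpha|=l$ and $\alpha_1=i\ge1$, it follows that $\|wZ^\alpha\pi\|^2\lesssim Y_{i-1}+\sR$. Apply $Z^\alpha$ to the equation for $\mathcal T\vp$ and test with $w^2Z^\alpha\vp$. This gives
\[
\ddt y_i+cy_i\le C(Y_{i-1}+\sR).
\]
Since $\nu Z^\alpha\dv\psi=Z^\alpha\vp-Z^\alpha\pi$, we also have $\|wZ^\alpha\dv\psi\|^2\lesssim y_i+Y_{i-1}+\sR$.

Next apply the Stokes estimate of Lemma \ref{ell}, of order $i$, to $(Z^{\alpha'}\psi,Z^{\alpha'}\vp)$ with $|\alpha'|=l-i$ and $\alpha'_1=0$. The commutators are bounded by $\sR$, so
\[
Y_i\lesssim\sum_{\alpha'}\|w\nabla^iZ^{\alpha'}\dv\psi\|^2+\sR .
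\]
Expand $\nabla^i$ in the frame. The term $Z_1^i$ has just been estimated. Every other leading term contains a further tangential derivative and is bounded by $Y_{i-1}+\sR$. Thus $Y_i\lesssim y_i+Y_{i-1}+\sR$, and
\begin{equation}\label{nor}
\ddt y_i+cY_i\le C(Y_{i-1}+\sR)\qquad(1\le i\le l).
\end{equation}

For a small fixed $\eta>0$, add \eqref{tan} and $\eta^i$ times \eqref{nor}. By \eqref{DY} and Young's inequality,
\[
\ddt\sum_{i=0}^l\eta^iy_i+c\mathsf D\le C\sR .
\]
By interpolation, the term $\|w\nabla\Phi^\pp\|_{l-1}^2$ in $\sR$ is at most a small multiple of $\mathsf D$ plus $CD_{0,w}$. Summing over $l=1,\dots,j$ proves the lemma.
\end{proof}

\subsection{Far-field estimate for subsonic flows}

\begin{lemma}\label{sub}
Let $\Ma<1$ and $0\le\sigma\le1$. Suppose that $\om\Xi\in\cH^3$ and that $\Xi=0$ for $x_1\le\|M\|_{L^\infty}+1$. Put $H=(\sigma+\cL_+)\Xi$. Then, uniformly in $\sigma$,
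\[
\|\om^{1/2}\nabla\Xi\|\lesssim\mathsf h:=\|\om H\|_{\cY^2}+\|\nabla\Xi\|_1 .
\]
\end{lemma}

\begin{proof}
Put $\mathcal T=\sigma-m\pd_1$, $p=\vp+\zeta$, and
\[
I=\sigma\|\om\nabla\Xi\|^2+\|\om^{1/2}\nabla\Xi\|^2+\|\om\nabla^2\Xi^\pp\|^2 .
\]
No boundary terms occur in what follows.

\emph{The pressure.} The equations give
\[
\mathcal Tp+\gamma\dv\psi=\ell^0:=H^0+H^\tau+(\gamma-1)\kappa\Delta\zeta,\qquad
\mathcal T\psi+\nabla p=\ell:=H^u+L\psi .
\]
Hence $\mathcal T^2p-\gamma\Delta p=\mathcal T\ell^0-\gamma\dv\ell$. Testing with $\om p$ yields
\begin{multline*}
\int\om\big(\sigma^2p^2+\gamma|\nabla p|^2-m^2|\pd_1p|^2\big)+m\sigma\|p\|^2\\
=\int\om\{\ell^0(\sigma p+m\pd_1p)+\gamma\ell\cdot\nabla p\}+\int(m\ell^0+\gamma\ell_1)p .
\end{multline*}
The left side is coercive because $m^2<\gamma$. In the last integral, integrate the second-order terms by parts and apply Hardy's inequality to the terms containing $H$. This shows that the last integral is $O(\mathsf h^2)$. Therefore
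\begin{equation}\label{s1}
\|\om^{1/2}\nabla p\|^2\lesssim\mathsf h^2+\|\om^{1/2}\nabla^2\Xi^\pp\|^2\lesssim\mathsf h^2+\mathsf hI^{1/2}.
\end{equation}

\emph{The differentiated system.} Apply $\pd_j$ to the system, test with $\om^2S(W_+)\pd_j\Xi$, and sum over $j$. By \eqref{Aj}, the first-order terms contribute
\[
-\sum_j\int\om A_1(W_+)\pd_j\Xi\cdot\pd_j\Xi\ge c\|\om^{1/2}\nabla\Xi\|^2-C\|\om^{1/2}\nabla p\|^2 .
\]
The viscous terms contribute at least $c\|\om\nabla^2\Xi^\pp\|^2-C\|\nabla\Xi\|^2$. The right side equals $-\int S(W_+)H\cdot\dv(\om^2\nabla\Xi)$. Thus
\begin{equation}\label{s2}
I\lesssim\|\om^{1/2}\nabla p\|^2+\mathsf h^2+\mathsf h\|\om\Delta\vp\| .
\end{equation}

\emph{The density.} Take the divergence of the momentum equation and eliminate $\Delta\dv\psi$ by means of the first equation:
\[
\nu\mathcal T\Delta\vp+\Delta\vp=\nu\Delta H^0+\dv H^u-\mathcal T\dv\psi-\Delta\zeta .
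\]
We have $\int\om^2\phi\,\mathcal T\phi=\sigma\|\om\phi\|^2+m\|\om^{1/2}\phi\|^2\ge0$. Testing with $\om^2\Delta\vp$ therefore gives $\|\om\Delta\vp\|\lesssim\mathsf h+I^{1/2}$.

Together with \eqref{s1} and \eqref{s2}, this yields $I\lesssim\mathsf h^2+\mathsf hI^{1/2}$. Hence $I\lesssim\mathsf h^2$.
\end{proof}

\section{Construction of stationary solutions}\label{sec4}

\subsection{A damped linear problem}

We measure forcing terms by
\[
\|F\|_*=\|\om F\|_{\cY^k}+\inf_{F=F_1+F_2}\big(\|\om^2F_1\|+\|\om F_2\|_{L^{3/2}}\big).
\]
Hardy's and H\"older's inequalities give $\int\om|F||\Phi|\lesssim\|F\|_*\|\Phi\|_X$.

\begin{proposition}\label{lin}
Let $\|V\|_X\le\ep$, $0<\sigma\le1$ and $\|F\|_*<\infty$. The equation
\begin{equation}\label{lineq}
\sigma\Phi+\cL\Phi+(V^u\cdot\nabla\vp)e_0=F
\end{equation}
has a unique solution $\Phi\in\cH^k$. It satisfies $\|\Phi\|_X\le C\|F\|_*$, with $C$ independent of $\sigma$.
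\end{proposition}

\begin{proof}
\emph{Step 1: unweighted estimate.} For $\Lambda\ge0$, let $T_\Lambda\Phi$ be the left side of \eqref{lineq} plus $\Lambda\vp e_0$. Suppose that $T_\Lambda\Phi=F$ and $w\Phi\in\cH^k$. Apply Lemma \ref{high} with $U=\tilde u+V^u$, with damping $\sigma+\Lambda$, and with
\[
f=F^0-\tilde\varrho'\psi_1,\qquad G=\big(F-\sigma\Phi-(\cL-\cL_+)\Phi\big)^\pp .
\]
Here $\beta\lesssim\ep$. By \eqref{LL} and interpolation,
\begin{equation}\label{reg}
D_{k,w}\lesssim D_{0,w}+\sigma^2\|w\Phi\|^2+\|wF\|_{\cY^k}^2 .
\end{equation}
Next test the equation with $\mathsf S\Phi$. We use \eqref{co1} and the bound $\int|V^u||\nabla\vp||\vp|\lesssim\|V\|_{L^3}D_1$. Combining the result with \eqref{reg} for $w=1$, we obtain
\begin{equation}\label{unw}
\sigma\|\Phi\|^2+D_k\lesssim\int_\Omega|F||\Phi|\,dx+\|F\|_{\cY^k}^2 .
\end{equation}

\emph{Step 2: solvability.} Let $\mathcal V=\{\Phi\in\cH^k:U\cdot\nabla\vp\in H^k\}$, with the graph norm. By \eqref{unw}, the bounded operators $T_\Lambda:\mathcal V\to\cY^k$ are bounded below, locally uniformly in $\Lambda$. By the method of continuity, it suffices to prove surjectivity for one large $\Lambda$.

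Given $\vp\in H^k$, the last four equations determine $\Phi^\pp\in H^{k+1}\cap H^1_0$. This follows from the Lax--Milgram lemma, from \eqref{co1} applied to $(0,\Phi^\pp)$, and from elliptic regularity. The first equation becomes
\[
(\Lambda+\sigma+U\cdot\nabla)\vp+\mathcal K\vp=f_1\in H^k,
\]
where $\mathcal K$ is bounded on $H^k$ and independent of $\Lambda$. Extend $U$ and the right side to $\R^3$, solve the transport equation there, and restrict to $\Omega$. For large $\Lambda$ this gives a right inverse of $\Lambda+\sigma+U\cdot\nabla$ on $H^k$ with norm $O(\Lambda^{-1})$. A Neumann series then solves the equation. Thus $T_0$ is an isomorphism.

For $h=1+\eta\om$, the operator $hT_0h^{-1}-T_0:\mathcal V\to\cY^k$ has norm $O(\eta)$. Taking $\eta$ small, depending on $\sigma$, shows that $\om F\in\cY^k$ implies $\om\Phi\in\cH^k$. All weighted norms used below are therefore finite.

\emph{Step 3: weighted estimate.} Put
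\[
\hat F=F-(V^u\cdot\nabla\vp)e_0,\qquad B=\|F\|_*+\ep\|\Phi\|_X,\qquad\Theta=B^2+B\|\Phi\|_X .
\]
Since $k\ge3$, we have
\[
\|\om V^u\cdot\nabla\vp\|_2+\|\om V^u\cdot\nabla\vp\|_{L^{3/2}}\lesssim\ep\|\Phi\|_X .
\]
Hence $\|\om\hat F\|_{\cY^2}\lesssim B$ and $\int\om|\hat F||\Phi|\lesssim\Theta$. By \eqref{unw},
\[
\sigma\|\Phi\|^2+D_k\lesssim\Theta .
\]
Testing $(\sigma+\cL)\Phi=\hat F$ with $\om S(\tW)\Phi$ and using \eqref{co2} gives
\begin{equation}\label{wei}
\sigma\|\om^{1/2}\Phi\|^2+\|\om^{1/2}\nabla\Phi^\pp\|^2\lesssim\Theta+\mathbf 1_{\{\Ma<1\}}\|\Phi\|^2 .
\end{equation}
Multiplying by $\sigma$, we find $\sigma^2\|\om^{1/2}\Phi\|^2\lesssim\Theta$ for every Mach number.

We claim that also $\|\om^{1/2}\nabla\Phi^\pp\|^2\lesssim\Theta$. For $\Ma\ge1$ this is \eqref{wei}. For $\Ma<1$, choose a smooth $\chi(x_1)$ that vanishes for $x_1\le\|M\|_{L^\infty}+1$ and equals $1$ for $x_1\ge\|M\|_{L^\infty}+2$. Then $\Xi=\chi\Phi$ satisfies
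\[
(\sigma+\cL_+)\Xi=\chi\hat F-\chi(\cL-\cL_+)\Phi+[\cL_+,\chi]\Phi .
\]
The coefficients of the last two terms decay exponentially in $x_1$. By Hardy's inequality, the quantity $\mathsf h$ in Lemma \ref{sub} satisfies $\mathsf h^2\lesssim B^2+D_3\lesssim\Theta$. That lemma proves the claim.

Finally, Lemma \ref{wsob} and \eqref{reg} with $w=\om^{1/2}$ give
\[
\|\Phi\|_X^2\lesssim D_{k,\om^{1/2}}\lesssim\Theta .
\]
Thus $\|\Phi\|_X\lesssim\|F\|_*+\ep\|\Phi\|_X$, and the last term can be absorbed.
\end{proof}

\subsection{Stationary solutions}

\begin{proof}[Proof of existence in Theorem \ref{th1}]
Choose $\Phi_b$, supported in $\{x_1\le M(x')+1\}$, such that
\[
\Phi_b^0=0,\qquad\|\Phi_b\|_{k+1}\lesssim\delta,\qquad(\tW+\Phi_b)^\pp|_{\pd\Omega}=(u_b,\log\theta_b).
\]
Then $\|\Phi_b\|_X+\|\cL\Phi_b\|_*\lesssim\delta$. Define $\mathcal G$ by
\[
\cN(\tW+V)=\cL V+(V^u\cdot\nabla V^0)e_0+\mathcal G(V).
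\]
By \eqref{first}, $\mathcal G^0=0$. By \eqref{rem} with $\bar V=0$ and $\Psi=V$, each remaining term is a smooth coefficient times a product $f_1f_2$, where
\[
f_1\in\{V,\nabla V^\pp\},\qquad f_2\in\{\nabla V,\nabla^2V^\pp,\tW'V,\tW''V\}.
\]
These factors satisfy
\[
\|\om^{1/2}f_1\|_{L^6\cap L^\infty}+\|\om^{1/2}\nabla f_1\|_{k-1}+\|\om^{1/2}f_2\|_{k-1}\lesssim\|V\|_X .
\]
H\"older's inequality bounds $\om f_1f_2$ in $L^{3/2}$. Leibniz' rule and the algebra property of $H^{k-1}$ bound it in $H^{k-1}$. Hence $\|\mathcal G(V)\|_*\lesssim\|V\|_X^2$ when $\|V\|_X\le\ep$.

Fix $\sigma\in(0,1]$ and consider
\[
\mathcal C=\{\Phi\in X:\ \Phi^\pp|_{\pd\Omega}=0,\ \|\Phi\|_X\le C_1\delta\}.
\]
Map $\Phi\in\mathcal C$ to the solution of \eqref{lineq} with $V=\Phi_b+\Phi$ and $F=-\cL\Phi_b-\mathcal G(V)$. By Proposition \ref{lin}, this map sends $\mathcal C$ into itself if $C_1$ is large and $\ep$ is small, independently of $\sigma$.

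The convex set $\mathcal C$ is compact and metrizable in the weak topology. If $\Phi_n\rightharpoonup\Phi$ in $\mathcal C$, then the images are bounded in $X$, and also in $\cH^k$ by \eqref{unw}. By Rellich's theorem on bounded subsets, every weak limit of the images solves the linear problem associated with $\Phi$. That solution is unique, so the map is weakly continuous. The Schauder--Tychonoff theorem gives $\Phi_\sigma\in\mathcal C$ with
\[
\sigma\Phi_\sigma+\cN(\tW+\Phi_b+\Phi_\sigma)=0 .
\]
Let $\Phi\in\mathcal C$ be a weak limit of $\Phi_\sigma$ as $\sigma\to0$. By local compactness again, $W^s=\tW+\Phi_b+\Phi$ solves $\cN(W^s)=0$ and takes the boundary values. The condition at infinity holds because $|W^s-\tW|\lesssim\delta\om^{-1/2}$.
\end{proof}

\section{Uniqueness and stability}\label{sec5}

\subsection{Estimates for differences}

Let $W=W^s+\Psi^1$ and $\bar W=W^s+\Psi^2$. Assume, for $i=1,2$, that
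\[
\|\Psi^i(t)\|_{L^3}+\|\nabla\Psi^i(t)\|_1\lesssim\ep,\qquad
\sd_i(t):=\|\nabla\Psi^i\|_1^2+\|\nabla(\Psi^i)^\pp\|_2^2\in L^1(0,T).
\]

\begin{lemma}\label{diff}
There is a fixed quadratic form $E(\Psi)\simeq\|\Psi\|_1^2$ with the following property. If $\Psi\in\cX(T)$ solves $\Psi_t+\cL_{W,\bar W}\Psi=F$, then
\[
\ddt E+c(D_1+\|\Psi_t\|^2)\le C\sR,
\]
where
\[
\sR:=\sd_1\|\nabla\Psi\|^2+\sd_2\|\Psi\|_1^2+\|F\|_{\cY^1}^2+\int_\Omega|F||\Psi|\,dx .
\]
\end{lemma}

\begin{proof}
We first show that
\begin{gather}
\int_\Omega|\cR\Psi||\Psi|\,dx\lesssim\ep D_1+\sd_2^{1/2}\|\Psi\|_1D_1^{1/2},\label{r1}\\
\|\cR\Psi\|\lesssim\ep D_1^{1/2}+\sd_2^{1/2}\|\Psi\|_1,\qquad\|\psi\cdot\nabla\bar\varrho\|_1\lesssim\ep D_1^{1/2}.\label{r2}
\end{gather}
The functions $V$ and $\bar V$ are $O(\ep)$ in $L^3\cap L^\infty$, and their gradients are $O(\ep)$ in $H^1$. Hence the first two types in \eqref{rem} are $O(\ep D_1^{1/2})$ in both $L^{6/5}$ and $L^2$. This suffices for them, since $\|\Psi\|_{L^6}\lesssim D_1^{1/2}$.

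The third type is bounded by $(K_s+K_2)|\Psi|$, where $K_s$ comes from $W^s-\tW$ and $K_2$ from $\Psi^2$. These coefficients satisfy
\[
\|\om^{1/2}K_s\|+\|K_s\|_{L^3}\lesssim\ep,\qquad\|K_2\|+\|K_2\|_{L^3}\lesssim\sd_2^{1/2}.
\]
The weighted bound for the stationary solution now gives the key inequality
\[
\int_\Omega K_s|\Psi|^2dx\le\|\om^{1/2}K_s\|\,\|\Psi/\om\|^{1/2}\|\Psi\|_{L^6}^{3/2}\lesssim\ep D_1 .
\]
Moreover, $\int K_2|\Psi|^2\le\|K_2\|\|\Psi\|_{L^3}\|\Psi\|_{L^6}$ and $\|(K_s+K_2)\Psi\|\le\|K_s+K_2\|_{L^3}\|\Psi\|_{L^6}$. The last bound in \eqref{r2} follows from \eqref{LL}, from $\|\nabla\bar V\|_1\lesssim\ep$, and from $\|\psi\|_{L^\infty}\lesssim\|\nabla\psi\|_1$.

Put $E^{(0)}=\frac12\int\mathsf S\Psi\cdot\Psi$. By \eqref{co1} and \eqref{r1},
\begin{equation}\label{d1}
\ddt E^{(0)}+cD_0\le C\big(\ep D_1+(\sR D_1)^{1/2}+\sR\big).
\end{equation}
Next write the equation as $\Psi_t+\cL_+\Psi=G$. By \eqref{LL} and \eqref{r2}, $\|G\|^2\lesssim\ep^2D_1+\sR$. In particular $\|\Psi_t\|^2\lesssim D_1+\sR$. Test the parabolic equations with $(\psi_t,c_v\zeta_t)$, and use
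\[
\int\nabla\vp\cdot\psi_t=-\ddt\int\vp\dv\psi+\int\vp_t\dv\psi .
\]
With
\[
E^{(1)}=\tfrac12\big(\mu\|\nabla\psi\|^2+(\mu+\lambda)\|\dv\psi\|^2+\kappa\|\nabla\zeta\|^2\big)-\int\vp\dv\psi,
\]
we obtain
\begin{equation}\label{d2}
\ddt E^{(1)}+c\|\Psi^\pp_t\|^2\le C\big(D_0+(D_0D_1)^{1/2}+\ep D_1+\sR\big).
\end{equation}
Finally, apply Lemma \ref{high} with $j=w=1$, $U=u$ and $f=F^0-\psi\cdot\nabla\bar\varrho$; see \eqref{first}. Since $\beta\lesssim\ep+\sd_1^{1/2}$, it gives
\begin{equation}\label{d3}
\ddt\cE_1+cD_1\le C\big(D_0+\|\Psi^\pp_t\|^2+\sR\big).
\end{equation}
Set $E=E^{(0)}+\eta_1(E^{(1)}+\eta_2\cE_1)$. Choose first $\eta_2$, then $\eta_1$, and then $\ep$ small. The lemma follows from \eqref{d1}--\eqref{d3} and Young's inequality.
\end{proof}

\subsection{Uniqueness of stationary solutions}

\begin{proof}[Proof of uniqueness in Theorem \ref{th1}]
Let $W$ be a stationary solution satisfying \eqref{class}, and put $\Psi=W-W^s$. Let $\chi_R(x)=\chi(x/R)$ for $R\ge1$, where $\chi\ge0$ is smooth, equals $1$ for $|x|\le1$, and vanishes for $|x|\ge2$. Then
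\[
\cL_{W,W^s}(\chi_R\Psi)=F_R:=[\cL_{W,W^s},\chi_R]\Psi .
\]
The right side is supported in $\Omega_R=\Omega\cap\{R\le|x|\le2R\}$, and
\[
|F_R|+|\nabla F_R^0|\lesssim R^{-1}(|\Psi|+|\nabla\Psi|).
\]
Apply Lemma \ref{diff} to the time-independent function $\chi_R\Psi$. Here $\sd_1\lesssim\ep^2$ and $\sd_2=0$, so
\[
D_1(\chi_R\Psi)\lesssim\frac1R\int_{\Omega_R}(|\Psi|^2+|\nabla\Psi|^2)\,dx\lesssim\|\Psi\|_{L^3(\Omega_R)}^2+\frac1R\|\nabla\Psi\|^2 .
\]
The right side tends to zero as $R\to\infty$. Hence $\nabla\Psi=0$, and so $\Psi=0$.
\end{proof}

\subsection{Time-local solvability}

The next lemma is a version of the local theory in \cite{KKloc}. The Mach number plays no role in it.

\begin{lemma}\label{local}
There is $T_0>0$ with the following property. If $\|\Psi_0\|_2\le\ep$ and $\Psi_0^\pp|_{\pd\Omega}=0$, then $\Psi_t+\cN(W^s+\Psi)=0$ has a unique solution $\Psi\in\cX(T_0)$ with $\Psi(0)=\Psi_0$. It satisfies $\|\Psi\|_{\cX(T_0)}\lesssim\|\Psi_0\|_2$.
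\end{lemma}

\begin{proof}
Let $T\le1$. Take $\hat\Psi\in\cX(T)$ with initial value $\Psi_0$ and norm at most $C_1\|\Psi_0\|_2$. Solve successively, with initial value $\Psi_0$,
\begin{gather*}
\Psi^\pp_t-(\cB\Psi)^\pp=\hat G:=-\big(\cN(W^s+\hat\Psi)+\cB\hat\Psi\big)^\pp,\qquad\Psi^\pp|_{\pd\Omega}=0,\\
\vp_t+(u^s+\psi)\cdot\nabla\vp=-\dv\psi-\psi\cdot\nabla\varrho^s .
\end{gather*}
The first is a Dirichlet problem for the Lam\'e and heat operators. The second is a transport equation with outgoing characteristics. The standard linear estimates give
\[
\|\Psi\|_{\cX(T)}\lesssim\|\Psi_0\|_2+\|\hat G(0)\|+\|\hat G\|_{L^2_tH^1}+\|\hat G_t\|_{L^2_tH^{-1}} .
\]
The operator $\cL_++\cB$ is of first order. By \eqref{LL} and \eqref{rem}, the other terms in $\hat G$ carry a factor $O(C_1\ep)$. Hence $\|\hat G(0)\|\lesssim\|\Psi_0\|_2$, and the last two norms are $O((T^{1/2}+C_1\ep)\|\hat\Psi\|_{\cX(T)})$.

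For large $C_1$ and small $T$ and $\ep$, the bound on $\hat\Psi$ is therefore preserved. The same estimates with one derivative less show that the map is a contraction in $C_tH^1\cap L^2_t\cH^1$. The limit of the iteration solves both linear problems, so it belongs to $\cX(T)$. Uniqueness follows from Lemma \ref{diff}, Gronwall's inequality and continuity in time.
\end{proof}

\subsection{Completion of the a priori estimates}

\begin{proof}[Proof of Theorem \ref{th2}]
Put $E_0=\|\Psi_0\|_2^2$. Suppose that the solution exists on $[0,T]$, where $T\ge T_0$, and that
\[
N(T)^2:=\sup_{t\le T}\|\Psi(t)\|_2^2+\int_0^TD_2(\Psi)\,dt\le\ep^2 .
\]
We show that $N(T)^2\lesssim E_0$. Since $E_0\le\ep^4$, repeated use of Lemma \ref{local} then gives a global solution.

Lemma \ref{diff} with $\bar W=W^s$ and Gronwall's inequality yield
\begin{equation}\label{g1}
\sup_{t\le T}\|\Psi\|_1^2+\int_0^T(D_1+\|\Psi_t\|^2)\,dt\lesssim E_0 .
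\end{equation}
Next apply the lemma to the pair $W(t+h)$, $W(t)$ and to their difference quotient. Here $\int(\sd_1+\sd_2)\,dt\lesssim\ep^2$. Letting $h\to0$, we obtain for almost all $s<t$
\[
\|\Psi_t(t)\|_1^2+\int_s^t\|\nabla\Psi_t\|^2dt'\lesssim\|\Psi_t(s)\|_1^2 .
\]
By Lemma \ref{local}, we can choose $s\in(0,T_0)$ with $\|\Psi_t(s)\|_1^2\lesssim E_0$. Together with \eqref{g1}, this gives the first estimate below. Averaging over $s\in(0,t)$ then gives the second:
\begin{equation}\label{g2}
\int_0^T\|\Psi_t\|_1^2dt\lesssim E_0,\qquad\|\Psi_t(t)\|_1^2\lesssim E_0/t\quad\text{for a.e. }t .
\end{equation}

Return to $\bar W=W^s$, and write $\Psi_t+\cL_+\Psi=G$. From \eqref{LL}, \eqref{rem}, $\|W^s-\tW\|_X\lesssim\ep$ and Sobolev's inequalities, we have
\[
\|G\|\lesssim\ep D_1^{1/2},\qquad\|G^\pp\|_1+\|\psi\cdot\nabla\varrho^s\|_2\lesssim\ep D_2^{1/2}.
\]
Apply Lemma \ref{high} with $j=2$, $w=1$ and $U=u$. Since $\beta\lesssim\ep+\|\nabla\psi\|_2$, we have $\beta^2\|\nabla\vp\|_1^2\lesssim\ep^2D_2$. Hence
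\begin{equation}\label{g3}
\ddt\cE_2+cD_2\le C(D_0+\|\Psi_t\|_1^2),\qquad\cE_2\simeq\|\nabla\vp\|_1^2 .
\end{equation}
Lemma \ref{ell} also gives
\begin{equation}\label{g4}
D_1\lesssim D_0+\|\nabla\vp\|^2+\|\Psi_t\|^2 .
\end{equation}
Integrating \eqref{g3} and using \eqref{g1} and \eqref{g2}, we bound $\sup\cE_2+\int D_2$ by $CE_0$. The remaining quantity $\|\nabla^2\Psi^\pp(t)\|^2$ is bounded by \eqref{g4} for $t\ge T_0$, and by Lemma \ref{local} for $t\le T_0$. This proves $N(T)^2\lesssim E_0$.

It remains to prove the decay. Apply \eqref{co1} and \eqref{r1} at a fixed time to $\cL\Psi=-\Psi_t-\cR\Psi$. By \eqref{g1} and \eqref{g2},
\begin{equation}\label{g5}
D_0\lesssim\|\Psi_t\|\|\Psi\|+\ep D_1\lesssim E_0t^{-1/2}+\ep D_1 .
\end{equation}
Substituting this in \eqref{g3} gives $\ddt\cE_2+c\cE_2\le CE_0t^{-1/2}$ for $t\ge T_0$. Hence $\cE_2\lesssim E_0(1+t)^{-1/2}$. By \eqref{g4} and \eqref{g5}, $D_1$ obeys the same bound. Since
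\[
\|\Psi\|_{L^\infty}^2\lesssim\|\nabla\Psi\|_1^2\lesssim\cE_2+D_1,
\]
the proof is complete.
\end{proof}

\section{Optimality}\label{sec6}

\begin{proof}[Proof of Theorem \ref{th3}]
(i) A subsequence of the translates $W(x_1,x_2+j,x_3)$, $j\to\infty$, converges locally uniformly on $\{x_1>0\}$, and the gradients converge weakly-$*$. In conservation form, the fluxes are affine in the gradients. Hence the limit is again a stationary solution.

The limit does not depend on $x'$, because $\nabla_{x'}W\in L^2$. It tends to $W_+$ as $x_1\to\infty$. By the uniform Lipschitz bound, it takes the boundary values $(\tilde u_b,0,0,\tilde\theta_b)$. Integrating the equations gives $\rho u_1=-m$ and $\mu u_i'=-mu_i$ for $i=2,3$. Since $u_i(0)=0$, we have $u_2=u_3=0$. The limit is the required planar solution.

(ii) Let $\Phi=W^s-W_+$. Then $\cL_+\Phi=G$, where
\[
|G|\lesssim|\Phi|(|\nabla\Phi|+|\nabla^2\Phi^\pp|)+|\nabla\Phi|^2 .
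\]
Since $\Phi\in X$, H\"older's inequality gives $\int_{|x|<2R}|G|\lesssim R^{1/2}$ for $R\ge1$. Eliminating $\pd_1\vp$, we find that $Y=(\psi_1,\zeta)$ satisfies
\[
\mathsf A\pd_1Y-\mathsf B\pd_1^2Y=\hat G+\pd_2J_2+\pd_3J_3,\qquad
\mathsf A=\begin{pmatrix}m^{-1}-m&1\\1&-mc_v\end{pmatrix},\quad\mathsf B=\diag(\nu,\kappa),
\]
with $|\hat G|\lesssim|G|$ and $|J_i|\lesssim|\Phi|+|\nabla\Phi|$.

Because $\det\mathsf A=c_v(m^2-\gamma)<0$, there are $a>0$ and a vector $\xi\ne0$ with $\mathsf A\xi=a\mathsf B\xi$. Test the equation with $(1-e^{-ax_1})\chi_R\,\xi$, where $\chi_R$ is the cutoff of Section \ref{sec5}. If $\Phi\in L^q$, we obtain
\begin{align*}
\Big|\int_{\R^2}(\chi_R\,\mathsf B\xi\cdot Y)(0,x')\,dx'\Big|
&\lesssim\int_{|x|<2R}\Big(\frac{|\Phi|+|\nabla\Phi|}R+|G|\Big)dx\\
&\lesssim R^{2-3/q}\|\Phi\|_{L^q}+R^{1/2}.
\end{align*}
Now choose the boundary values $\psi_2=\psi_3=0$ and
\[
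Y(0,x')=\frac{\eta\,\xi}{(1+|x'|^2)^{1/2}\log(2+|x'|^2)},
\]
with $\eta>0$ small. They belong to every $H^j(\R^2)$, and $\delta=O(\eta)$. The left side of the inequality is at least $c\eta R/\log R$ for large $R$. This is impossible if $q<3$.

(iii) Take initial data $\eta\Psi_0$, divide the solution by $\eta$, and let $\eta\to0$. The quotients are bounded in $\cX(T)$. They converge weakly to the solution of $\Psi_t+\cL_+\Psi=0$ with $\Psi^\pp|_{\pd\Omega}=0$ and initial value $\Psi_0$, which is unique by the $L^2$ energy identity. The assumed estimate therefore holds for this linear problem.

The linear problem has solutions with $\vp=\psi_1=\zeta=0$ and
\[
(\psi_2,\psi_3)=v(t,x_1)\,e^{\mu t\Delta_{x'}}g(x'),
\]
where $\dv_{x'}g=0$, $v_t-m\pd_1v=\mu\pd_1^2v$ and $v(t,0)=0$. Choose $g$ with $\|g\|_{L^2(\R^2)}=1$ and with Fourier support in the disc of radius $T^{-1/2}$. Put
\[
v(0,y)=T^{-1/4}\phi\big((y-mT)/\sqrt T\big),
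\]
where $\phi\in C_c^\infty(0,1)$ is fixed, nonnegative and nonzero. Then $\|\Psi_0\|_2\lesssim1$. The reflection formula gives
\[
\pd_1v(T,0)=\int_0^\infty\frac{y}{\mu T\sqrt{4\pi\mu T}}\,e^{-(y-mT)^2/(4\mu T)}v(0,y)\,dy\ge cT^{-1/4}.
\]
By the trace theorem, $\|\nabla\Psi(T)\|_1\ge c\|\pd_1\psi(T)\|_\pd\ge cT^{-1/4}$.
\end{proof}

\appendix
\section{Basic inequalities and estimates}\label{app}

For $v\in L^2\cup L^3$, we use Sobolev's inequalities
\[
\|v\|_{L^6}\lesssim\|\nabla v\|,\qquad\|v\|_{L^\infty}\lesssim\|\nabla v\|_1 .
\]
We also use Hardy's inequality, which follows by integrating $\pd_1(v^2/\om)$:
\begin{equation}\label{hardy}
\|v/\om\|\lesssim\|\nabla v\|+\|v\|_\pd .
\end{equation}
The next lemma is a case of the weighted Sobolev inequalities in \cite{Maz}. We include its short proof.

\begin{lemma}\label{wsob}
If $\om v\in H^1(\Omega)$, then $\|v\|_{L^3}+\|\om^{1/2}v\|_{L^6}\lesssim\|\om^{1/2}\nabla v\|$.
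\end{lemma}

\begin{proof}
By density, we may take $v\in C_c^\infty(\overline\Omega)$. Put $A=\|\om^{1/2}v\|_{L^6}$ and $B=\|\om^{1/2}\nabla v\|$. Integrating by parts in $x_1$ and dropping the nonpositive boundary terms, we obtain
\[
\int\om v^4\le2\int\om^2|v|^3|\nabla v|\le2A^3B,\qquad
\int|v|^3\le3B\Big(\int\om v^4\Big)^{1/2}.
\]
The inequality $\|f\|_{L^{3/2}}\lesssim\|\nabla f\|_{L^1}$, applied to $f=\om^2v^4$, gives $A^4\lesssim A^3B$. Hence $A\lesssim B$ and $\int|v|^3\lesssim B^3$.
\end{proof}

\begin{lemma}\label{ell}
Let $1\le j\le k$ and $w\Phi\in\cH^j$. Then
\begin{gather*}
\|w\nabla\psi\|_j\lesssim\|w(-\mu\Delta\psi+\nabla\vp)\|_{j-1}+\|w\dv\psi\|_j+\|w\nabla\psi\|,\\
\|w\nabla\psi\|_j\lesssim\|wL\psi\|_{j-1}+\|w\nabla\psi\|,\qquad
\|w\nabla\zeta\|_j\lesssim\|w\Delta\zeta\|_{j-1}+\|w\nabla\zeta\| .
\end{gather*}
\end{lemma}

\begin{proof}
Cover $\Omega$ by interior and boundary patches $O$ of unit size, with enlargements $O'$ of bounded overlap. Put $g=-\mu\Delta\psi+\nabla\vp$. The local estimates for the Stokes system \cite{ADN,Cat} read
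\[
\|\psi\|_{H^{j+1}(O)}\lesssim\|g\|_{H^{j-1}(O')}+\|\dv\psi\|_{H^j(O')}+\|\psi\|_{H^1(O')}+\|\vp\|_{L^2(O')} .
\]
Subtract from $\vp$ its mean on $O'$, and do the same for $\psi$ on interior patches. We then use Poincar\'e's inequality and Ne\v cas' inequality
\[
\|\vp\|_{L^2(O')}\lesssim\|\nabla\vp\|_{H^{-1}(O')}\lesssim\|g\|_{L^2(O')}+\|\nabla\psi\|_{L^2(O')}.
\]
They bound the last two terms of the local estimate by $C(\|g\|_{L^2(O')}+\|\nabla\psi\|_{L^2(O')})$. The weight $w$ is comparable to a constant on each patch, so summation proves the first inequality. The other two follow in the same way from the local estimates for $L$ and $\Delta$.
\end{proof}

\end{document}
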